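\documentclass[12pt,a4paper,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{prop}[thr]{Proposition}
\newtheorem*{propE}{Property E}
\theoremstyle{remark}
\newtheorem{rem}[thr]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\til}[1]{\widetilde{#1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{A necessary and sufficient condition for comparability of Green functions for perturbations of the fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider pure jump L\'evy processes in $\Rd$ which at small scales approach the isotropic $\alpha$-stable process with summable errors. This class contains all symmetric perturbations of the stable L\'evy measure by a finite signed measure, and all radial perturbations of bounded variation. For $d\ge2$ we prove that the Green function of such a process is comparable with the stable one on all bounded domains with Lipschitz constant $\lambda$ if and only if the L\'evy measure satisfies a Kato-type condition with exponent $d-2\alpha+2\beta(\lambda)$. Here $\beta(\lambda)$ is the homogeneity exponent of the circular cone of slope $\lambda$. The lower bound always holds. The L\'evy measure may be singular and non-symmetric. We also show that the summability assumption is optimal among conditions on the size of the perturbation.
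\end{abstract}

\section{Introduction}

Let $\til X_t$ be the isotropic $\alpha$-stable process in $\Rd$, $0<\alpha<2$. Let $Y_t$ be another L\'evy process without Gaussian part, with L\'evy measure $\nu$. A tilde marks the objects related to $\til X_t$, and we put $\sigma=\nu-\til\nu$. We ask when the Green functions of a bounded Lipschitz domain $D$ satisfy
\begin{equation}\label{comp}
C^{-1}\til G_D(x,y)\le G_D(x,y)\le C\,\til G_D(x,y),\qquad x,y\in D,
\end{equation}
with $C=C(D,Y)$. Sharp estimates of $\til G_D$ are due to Jakubowski \cite{J}.

For the relativistic stable process and $C^{1,1}$ sets, \eqref{comp} was proved in \cite{R} and \cite{CS}. Grzywny and Ryznar \cite{GR} studied symmetric processes for which $\sigma$ is a finite signed measure. They proved \eqref{comp} for Lipschitz domains when $\sigma$ has a density which is $O(|y|^{\varrho-d})$ at the origin, $\varrho>0$, and is bounded away from the origin. Kim and Lee \cite{KL} treated $\kappa$-fat sets under a pointwise assumption of the same order. Later results on non-local perturbations, such as \cite{CKS,CY}, also use pointwise bounds on the jump density. For subordinate Brownian motions, \cite{KSV} estimates $G_D$ in $\kappa$-fat sets in terms of a boundary factor which depends on the process. For smoother boundaries the decay rate $\dist(x,D^c)^{\alpha/2}$ is shared by large classes of operators, see \cite{ChS,GRO}. At a corner, however, the rate depends on the operator.

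We give an exact criterion for \eqref{comp} in a class of processes which contains all the finite perturbations considered in \cite{GR}, with no pointwise assumptions. Let us introduce the conditions involved.

A bounded connected open set is a \emph{$\lambda$-Lipschitz domain} if near each boundary point, in suitable orthonormal coordinates, it is the region above the graph of a function with Lipschitz constant at most $\lambda$. A \emph{Lipschitz domain} is a $\lambda$-Lipschitz domain for some $\lambda>0$; for $d=1$ it is a bounded interval. For $d\ge2$ let $\Gamma_\lambda=\{(x',x_d):x_d>\lambda|x'|\}$. The positive $\alpha$-harmonic function in $\Gamma_\lambda$ which vanishes continuously outside $\Gamma_\lambda$ is homogeneous of some degree $\beta(\lambda)\in[\alpha/2,\alpha)$, and $\beta(\lambda)\to\alpha$ as $\lambda\to\infty$, see \cite{BB,BSS}. We put
\[\gamma(\lambda)=d-2\alpha+2\beta(\lambda)\in[d-\alpha,d).\]
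For $0<\gamma<d$ we consider the following condition.
\begin{description}
\item[(K$_\gamma$)] For every $R>0$ there is a constant $C$ such that
\[\int_{B(z,|z|/2)}|y-z|^{-\gamma}\,\nu(dy)\le C|z|^{-\alpha-\gamma},\qquad 0<|z|\le R.\]
\end{description}
It becomes stronger as $\gamma$ grows. It holds for all $\gamma<d$ if $\nu$ is dominated by a multiple of $\til\nu$ on each bounded set.

The process $r^{-1}Y_{r^\alpha t}$ has L\'evy measure $\nu_r(B)=r^\alpha\nu(rB)$. Let $b_r$ be its drift for the truncation $y/(1+|y|^2)$, so that $b_r=0$ if $Y_t$ is symmetric. For $0<\theta\le1$ let $\|\mu\|_\theta$ be the supremum of $|\int f\,d\mu|$ over all $f$ which vanish outside $\{1/2<|y|<2\}$ and satisfy $|f(x)-f(y)|\le|x-y|^\theta$. Our class of perturbations is defined as follows.
\begin{description}
\item[(V)] There are numbers $c_k$ with $\inf_kc_k>0$ such that, for every $\theta\in(0,1]$,
\[\sum_{k\ge0}\big(|b_{2^{-k}}|+\|\nu_{2^{-k}}-c_k\til\nu\|_\theta\big)<\infty.\]
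\end{description}
A symmetric process satisfies (V), with $c_k=1$, whenever
\begin{equation}\label{moment}
\int_{|y|<1}|y|^\alpha\,|\sigma|(dy)<\infty,
\end{equation}
in particular whenever $\sigma$ is finite. It also satisfies (V) if $\nu(dy)=a(|y|)\til\nu(dy)$ near the origin, where $a$ has bounded variation and $a(0+)>0$; take $c_k=a(2^{-k})$ for large $k$. Here $a$ may approach its limit arbitrarily slowly.

\begin{thr}\label{main1}
Suppose that $Y_t$ satisfies {\rm(V)}.
\begin{enumerate}
\item[\rm(i)] For every Lipschitz domain $D$, the mean exit times of $Y_t$ and $\til X_t$ from $D$ are comparable, and the lower bound in \eqref{comp} holds.
\item[\rm(ii)] Let $d\ge2$ and $\lambda>0$. Then \eqref{comp} holds for every $\lambda$-Lipschitz domain if and only if $\nu$ satisfies {\rm(K$_{\gamma(\lambda)}$)}.
\item[\rm(iii)] If $\nu$ satisfies {\rm(K$_\gamma$)} for all $\gamma\in(0,d)$, then \eqref{comp} holds for every Lipschitz domain. For $d\ge2$ the converse is also true.
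\end{enumerate}
\end{thr}

Part (iii) contains Theorems 1.1 and 1.2 of \cite{GR}. It also applies to some purely singular L\'evy measures. By part (ii), a finite perturbation may preserve the Green function estimates for one Lipschitz constant and destroy them for a larger one. Both examples are given in Remark \ref{ex1}.

Our second theorem shows that a perturbation which violates \eqref{moment} can preserve the estimates only if it is isotropic on average. Let $\Sp$ be the unit sphere.

\begin{thr}\label{main2}
Let $d\ge2$ and let $Y_t$ be symmetric. Suppose that, as $r\to0$,
\[r^\alpha|\sigma|(\{r\le|y|\le2r\})\to0\qquad\text{and}\qquad \Sigma(r):=\int_{r<|y|<1}|y|^\alpha|\sigma|(dy)\to\infty.\]
Assume that the mean exit times of $Y_t$ and $\til X_t$ are comparable for every Lipschitz domain; this is so if \eqref{comp} holds for every such domain. Then for every continuous function $h$ on $\Sp$ with mean zero,
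\[\int_{r<|y|<1}|y|^\alpha h(y/|y|)\,\sigma(dy)=o(\Sigma(r)),\qquad r\to0.\]
\end{thr}

It follows that \eqref{moment} cannot be replaced by any weaker bound on $|\sigma|$, see Remark \ref{ex2}. We do not claim that (V) is necessary in general. For processes which merely converge to the stable one at small scales, Theorem \ref{general} reduces \eqref{comp} to the Kato-type condition and the comparability of mean exit times. We have no explicit characterization of the latter property. In particular, radial perturbations of unbounded variation are not settled here.

The proofs use neither a conditional gauge theorem nor a Harnack inequality for $Y_t$. We first compare mean exit times by means of barriers, and then recover the Green function from the heat kernel. Several ideas come from earlier work. Condition (K$_\gamma$) is modelled on the relative Kato condition of Bogdan and Sztonyk \cite{BS}, which has exponent $d-\alpha$ and characterizes the Harnack inequality for anisotropic stable processes. Our treatment of large jumps also follows \cite{BS}. The form of the heat kernel bound comes from \cite{BGR}, and the use of mean exit times to control exit probabilities comes from \cite{BKK}. The correction of a harmonic function by the Green potential of an error term appears, for random walks in cones, in \cite{CDPW}. Summability over distances to the boundary has a second order analogue in \cite{A}.

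Section 2 fixes the notation and collects known facts. Section 3 starts with general estimates, continues with the necessity of (K$_\gamma$), and ends with the proofs of the two theorems.

\section{Preliminaries}

We write $f\lesssim g$ if $f\le Cg$, and $f\approx g$ if $f\lesssim g\lesssim f$. Unless stated otherwise, constants may depend on $d$, $\alpha$, the process and the domain. Radii are at most some $R_0$, which is fixed and large in terms of the domain.

Let $E^0e^{i\xi\cdot Y_t}=e^{-t\psi(\xi)}$. For each $r>0$ the generator of $Y_t$ can be written as
\begin{equation}\label{gen}
\LL f(x)=r^{1-\alpha}b_r\cdot\nabla f(x)+\int\Big(f(x+y)-f(x)-\frac{y\cdot\nabla f(x)}{1+|y|^2/r^2}\Big)\nu(dy).
\end{equation}
All processes below satisfy the following condition, which we derive from (V) in Section \ref{sV}.
\begin{description}
\item[(A)] $\psi(\xi)/|\xi|^\alpha\to c_\infty\in(0,\infty)$ as $|\xi|\to\infty$.
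\end{description}
The dual process $-Y_t$, whose objects carry a hat, then satisfies (A) as well.

Condition (A) says that $r^{-1}Y_{r^\alpha}$ converges in law to $\til X_{c_\infty}$ as $r\to0$. By \cite[Theorem 8.7]{S}, $\nu_r\to c_\infty\til\nu$ weakly outside every ball centred at the origin, and
\begin{equation}\label{tight}
|b_r|+\int(1\wedge|y|^2)\,\nu_r(dy)\lesssim1,\qquad\text{in particular}\quad \nu(\{|y|\ge r\})\lesssim r^{-\alpha}.
\end{equation}
Weak convergence and a finite covering give, for each $a\in(0,1)$,
\begin{equation}\label{jump}
\nu(B(z,ar))\ge c(a)r^{-\alpha}\qquad\text{if } |z|\le r/a,\ r\le r(a).
\end{equation}
By Fourier inversion, $Y_t$ has a continuous density $p(t,\cdot)$, and $p(r^\alpha,\cdot)\lesssim r^{-d}$. Moreover $r^dp(r^\alpha,r\,\cdot)\to\til p(c_\infty,\cdot)$ uniformly as $r\to0$, and $\sup p(t,\cdot)\to0$ as $t\to\infty$.

For a bounded open set $U$ let $\tau_U=\inf\{t\ge0:Y_t\notin U\}$. The killed process and its dual are strong Feller. Hence there is a transition density $p_U(t,x,y)=\widehat p_U(t,y,x)$ which is continuous on $U\times U$ and satisfies the Chapman--Kolmogorov equation everywhere. We set $G_U=\int_0^\infty p_U\,dt$, extended by zero outside $U\times U$. Since $\sup p(t,\cdot)\to0$, both $\sup_xP^x(\tau_U>t)$ and $\sup p_U(t,\cdot,\cdot)$ decay exponentially in $t$. For $U\subset W$ the function $G_W(\cdot,y)$ is excessive for the process killed outside $W$, so
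\begin{equation}\label{exc}
G_W(x,y)\ge E^xG_W(Y_{\tau_U},y).
\end{equation}
For $f\ge0$ vanishing on $\overline U$ we have the Ikeda--Watanabe formula
\begin{equation}\label{IW}
E^xf(Y_{\tau_U})=\int_UG_U(x,z)\int f(z+y)\,\nu(dy)\,dz,\qquad x\in U.
\end{equation}

\begin{lem}\label{basic}
Assume {\rm(A)}. For every stopping time $T\le\tau_{B(x,r)}$,
\begin{equation}\label{dyn}
P^x(|Y_T-x|\ge r)\lesssim r^{-\alpha}E^xT.
\end{equation}
There is $a_0\in(0,1/2)$ such that
\begin{equation}\label{near}
p_{B(x,r)}(s^\alpha,x,y)\gtrsim s^{-d}\qquad\text{if } |x-y|\le s\le a_0r.
\end{equation}
\end{lem}
\begin{proof}
Take a smooth $f$ with $0\le f\le1$, $f(0)=0$ and $f=1$ outside $B(0,1)$. By \eqref{gen} and \eqref{tight}, the generator applied to $f((\cdot-x)/r)$ is $O(r^{-\alpha})$. Dynkin's formula gives \eqref{dyn}.

Let $B=B(x,r)$ and $t=s^\alpha$. Splitting the time interval in half and using \eqref{dyn}, we get
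\[p(t,y-x)-p_B(t,x,y)\le\sup p(t/2,\cdot)\,\big(P^x(\tau_B\le t/2)+\widehat P^y(\tau_B\le t/2)\big)\lesssim s^{-d}(s/r)^\alpha.\]
For small $s$ we have $p(t,y-x)\gtrsim s^{-d}$. So \eqref{near} holds if $a_0$ is small.
\end{proof}

Let $D$ be a Lipschitz domain, $\ell=\diam D$ and $\delta(x)=\dist(x,D^c)$. We use three standard geometric facts. For $x\in\overline D$ and $r\le\ell$, the set $U(x,r)=D\cap B(x,r)$ contains a ball of radius $cr$. For $x\in D$, the set $B(x,2\delta(x))\setminus\overline D$ contains a ball of radius $c\delta(x)$. Finally, two points at distance at most $r/a$, at which $\delta\ge ar$, can be joined by a curve of length at most $C(a)r$ on which $\delta\ge c(a)r$.

For $x\in\overline D$ put
\[\phi(x)=E^x\til\tau_D,\qquad \Phi(x,r)=\sup_{B(x,r)}\phi,\qquad \Psi(x,r)=\frac{\phi(x)}{\Phi(x,r)}.\]
The function $\phi$ is continuous on $\Rd$ and vanishes outside $D$. The next lemma restates known estimates.

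\begin{lem}\label{stable}
There are $\theta\in(0,1]$ and $\beta\in(0,\alpha)$ such that for $x\in\overline D$ and each fixed $a\in(0,1)$,
\begin{align}
\Phi(x,r)&\approx\phi(z) &&\text{if } |z-x|\le r/a,\ \delta(z)\ge ar,\label{carl}\\
\Phi(x,r)&\lesssim(r/R)^\theta\,\Phi(x,R) &&\text{if } \delta(x)\le r\le R,\label{decay}\\
\Phi(x,R)&\lesssim(R/r)^\beta\,\Phi(x,r) &&\text{if } r\le R.\label{growth}
\end{align}
\end{lem}
\begin{proof}
For $d=1$ we have $\phi\approx\delta^{\alpha/2}$. For $d\ge2$ we have $\phi\approx g:=\til G_D(\cdot,x_0)\wedge1$ for a fixed $x_0\in D$, by \cite[Lemma 17]{J}. For $g$, \eqref{carl} consists of the Harnack inequality and the Carleson estimate, and \eqref{growth} is the growth lemma; see \cite[Lemmas 4 and 5]{B} or \cite[Section 3]{KL}. For $Q\in\partial D$, the probability that $\til X_t$, started at $z$, leaves $U(Q,R)$ into $B(Q,R)^c$ is $O((|z-Q|/R)^\theta)$, by \cite[Lemma 3]{B}. Comparing $g$ with this function by the boundary Harnack principle of \cite{B}, we get \eqref{decay}.
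\end{proof}

We use the following consequences without comment: $\Phi(x,r)\gtrsim r^\beta\gtrsim r^\alpha$; $\Phi(z,r)\approx\Phi(x,r)$ if $|z-x|\lesssim r$; and $\Phi(x,r)\approx\phi(x)$ if $r\lesssim\delta(x)$.

Let $d\ge2$ and let $\Gamma$ be a rotated copy of $\Gamma_\lambda$, with unit axis vector $\ee$. By \cite[Theorem 3.2]{BB} there is, up to a constant factor, exactly one nonzero function $M\ge0$ which vanishes outside $\Gamma$ and is regular $\alpha$-harmonic in every $\Gamma\cap B(0,R)$. It is homogeneous of degree $\beta(\lambda)$, and by \cite{M}
\begin{equation}\label{Mest}
M(z)\approx|z|^{\beta(\lambda)-\alpha/2}\dist(z,\Gamma^c)^{\alpha/2}.
\end{equation}
Its Kelvin transform $M^*(z)=|z|^{\alpha-d-2\beta(\lambda)}M(z)$ is $\alpha$-harmonic in $\Gamma$, see \cite[Theorem 3.4]{BB}. For $D=\Gamma\cap B(0,4)$, the relation $\phi\approx g$ and the boundary Harnack principle give
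\begin{equation}\label{phiM}
\phi\lesssim M\ \text{ on }\Rd,\qquad \phi\approx M\ \text{ on }B(0,2).
\end{equation}

\section{Comparability of the Green functions}

We begin with estimates for a process which satisfies (A) and has the following property in a given Lipschitz domain $D$.

\begin{propE}
$E^x\tau_D\approx\widehat E^x\tau_D\approx\phi(x)$ for $x\in D$.
\end{propE}

Both assumptions are in force up to and including Proposition \ref{green}. They hold for the stable process, and they pass from $Y_t$ to its dual.

\begin{lem}\label{local}
Let $x\in D$ and $U=U(x,r)$. Then
\begin{equation}\label{loc}
P^x(Y_{\tau_U}\in D)\lesssim r^{-\alpha}E^x\tau_U\approx\Psi(x,r).
\end{equation}
Moreover, there is $r_1\in(0,\ell)$ such that for $r\le r_1$ one can find $z$ with $|z-x|\lesssim r$, $\delta(z)\ge3r$ and $P^x(Y_{\tau_U}\in B(z,r))\gtrsim\Psi(x,r)$.
\end{lem}
\begin{proof}
The first inequality is \eqref{dyn}. By Property E and the strong Markov property,
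\[\phi(x)\approx E^x\tau_U+E^x\phi(Y_{\tau_U}).\]
We split the last term according to whether $Y_{\tau_U}\in B(x,2r)$. By \eqref{dyn}, \eqref{IW}, \eqref{growth} and \eqref{tight},
\[E^x\phi(Y_{\tau_U})\lesssim\Phi(x,r)E^x\tau_U\Big(r^{-\alpha}+\int_{r<|y|\le\ell}(|y|/r)^\beta\nu(dy)\Big)\lesssim r^{-\alpha}\Phi(x,r)E^x\tau_U.\]
As $r^{-\alpha}\Phi(x,r)\gtrsim1$, this gives $\Psi(x,r)\lesssim r^{-\alpha}E^x\tau_U$.

For small $r$, the domain contains a ball of radius $8r$ within distance $Cr$ of $x$. Hence there is $z$ with $5r\le|z-x|\lesssim r$ and $\delta(z)\ge3r$. If $r\le r_1$ and $r_1$ is small, then \eqref{IW} and \eqref{jump} give
\[P^x(Y_{\tau_U}\in B(z,r))\gtrsim r^{-\alpha}E^x\tau_U,\]
which proves the last claim. On $B(z,r)$ we have $\phi\approx\Phi(x,r)$, so $\phi(x)\gtrsim r^{-\alpha}\Phi(x,r)E^x\tau_U$. For $r>r_1$ this inequality follows from $E^x\tau_U\le E^x\tau_D\lesssim\phi(x)$.
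\end{proof}

\begin{lem}\label{cone}
Let $d\ge2$ and let $D$ be $\lambda$-Lipschitz. Then \eqref{growth} holds with $\beta=\beta(\lambda)$. If $v\in\overline D$, $s\le R$ and $U(v,2R)\subset v-s\ee+\Gamma$ for a rotated copy $\Gamma$ of $\Gamma_\lambda$, then
\begin{equation}\label{tip}
\Phi(v,s)\lesssim(s/R)^{\beta(\lambda)}\Phi(v,R).
\end{equation}
\end{lem}
\begin{proof}
Apply \eqref{loc} to the stable process in $\Gamma\cap B(0,4)$. By \eqref{phiM} and scaling,
\begin{equation}\label{conetime}
E^{s\ee}\til\tau_{\Gamma\cap B(s\ee,R)}\approx R^\alpha(1\wedge s/R)^{\beta(\lambda)},\qquad s,R>0.
\end{equation}
There is $r_2>0$ such that each $x\in\overline D$ satisfies $(x+\Gamma)\cap B(x,2r_2)\subset D$ for some rotated copy $\Gamma$. Let $r\le R\le r_2$ and $z=x+r\ee$. By \eqref{carl}, \eqref{loc} and \eqref{conetime},
\[\frac{\Phi(x,r)}{\Phi(x,R)}\approx\Psi(z,R)\approx R^{-\alpha}E^z\til\tau_{U(z,R)}\gtrsim(r/R)^{\beta(\lambda)}.\]
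Since $\Phi(x,R)\approx1$ for $R\ge r_2$, the first claim follows.

For the second, let $x\in U(v,s)$. Then $U(x,R)\subset x-Cs\ee+\Gamma$ with $C=C(\lambda)$. By \eqref{loc} and \eqref{conetime}, $\Psi(x,R)\lesssim(s/R)^{\beta(\lambda)}$. We take the supremum over $x$.
\end{proof}

\begin{lem}\label{lower}
There is $K\ge1$ such that for $x,y\in D$ and $|x-y|\le r\le2\ell$,
\[G_{U(x,Kr)}(x,y)\gtrsim\Psi(x,r)\Psi(y,r)r^{\alpha-d}.\]
\end{lem}
\begin{proof}
Use the last part of Lemma \ref{local} with radius $rr_1/(2\ell)$, for $Y_t$ started at $x$ and for the dual started at $y$. Denote the resulting balls by $B_x$ and $B_y$. Let $W=U(x,Kr)$ with $K$ large. By \eqref{exc} for both processes, it suffices to show that $G_W(z,w)\gtrsim r^{\alpha-d}$ for $z\in B_x$, $w\in B_y$.

Join $z$ to $w$ by a curve of length at most $Cr$ whose $ar$-neighbourhood lies in $W$, where $a>0$ is a constant. Put $s=a_0ar/12$. Choose points $z=z_0,\dots,z_n=w$ on the curve with $|z_i-z_{i+1}|\le s$ and $1\le n\lesssim1$. If $3s\le t^{1/\alpha}\le6s$, then \eqref{near} gives $p_W(t,\cdot,\cdot)\gtrsim r^{-d}$ on $B(z_i,s)\times B(z_{i+1},s)$. By the Chapman--Kolmogorov equation, $p_W(nt,z,w)\gtrsim r^{-d}$. We integrate over these $t$.
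\end{proof}

We turn to upper bounds. Let $\mu_r$ be the restriction of $r^\alpha\nu$ to $\{r<|y|\le\ell\}$. Its mass is bounded, by \eqref{tight}. Put
\[h_r(z)=e^{-|z|/r},\qquad \pi_r=\sum_{n\ge0}\frac{\mu_r^{*n}}{n!},\qquad Q_r=h_r*\pi_r^{*5}=\sum_{n\ge0}\frac{5^n}{n!}\,h_r*\mu_r^{*n}.\]
Note that $Q_r\lesssim1$.

\begin{lem}\label{heat}
For $x,y\in D$ and $r\le2\ell$,
\[p_D(3r^\alpha,x,y)\lesssim\Psi(x,r)\Psi(y,r)\,r^{-d}Q_r(y-x).\]
\end{lem}
\begin{proof}
Let $t=r^\alpha$, and let $Y'$ be $Y$ with the jumps larger than $r$ removed. By \eqref{tight}, $E^0e^{2|Y'_s|/r}\lesssim1$ for $s\le t$. The exponent of $Y'$ differs from $\psi$ by $O(r^{-\alpha})$, so its density satisfies $p'(t/2,\cdot)\lesssim r^{-d}$. Therefore
\[p'(t,z)\le2\sup p'(t/2,\cdot)\,P^0(|Y'_{t/2}|\ge|z|/2)\lesssim r^{-d}h_r(z).\]
Before leaving $D$ the process makes no jump larger than $\ell$. On the event that there is no such jump up to time $s\le t$, the law of the sum of the removed jumps is dominated by $\pi_r$. Hence
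\begin{equation}\label{free}
p_D(t,z,w)\lesssim r^{-d}(h_r*\pi_r)(w-z).
\end{equation}
Let $\mathcal F$ be the class of bounded positive functions with $f(u)\le e^{|u-w|/r}f(w)$ for all $u,w$. For $f\in\mathcal F$, the function $F(u)=\int f(u+w)\pi_r(dw)$ also lies in $\mathcal F$. The same decomposition gives $E^u[f(Y_s);s<\tau_D]\lesssim F(u)$ for $s\le t$.

We now use the strong Markov property at the exit time from $U=U(x,r)$, and split according to whether $Y_{\tau_U}\in B(x,2r)$. By \eqref{loc} and \eqref{IW},
\begin{align*}
E^x[f(Y_t);t<\tau_D]&\lesssim f(x)P^x(\tau_U>t)+E^x[F(Y_{\tau_U});Y_{\tau_U}\in D]\\
&\lesssim r^{-\alpha}E^x\tau_U\Big(F(x)+\int F(x+w)\mu_r(dw)\Big)\\
&\lesssim\Psi(x,r)\int f(x+w)\,\pi_r^{*2}(dw).
\end{align*}
The same holds for the dual, with $\pi_r$ reflected. We apply it to the dual started at $y$, with $f=(h_r*\pi_r)(\cdot-z)$. By \eqref{free} this gives
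\[p_D(2t,z,y)\lesssim r^{-d}\Psi(y,r)(h_r*\pi_r^{*3})(y-z).\]
A second application, to $Y$ started at $x$ with $f=(h_r*\pi_r^{*3})(y-\cdot)$, proves the lemma.
\end{proof}

\begin{lem}\label{kato}
If {\rm(K$_\gamma$)} holds, then
\[\int_0^{|z|}r^{-\alpha-\gamma}Q_r(z)\,\frac{dr}r\lesssim|z|^{-\alpha-\gamma},\qquad 0<|z|\le\ell.\]
\end{lem}
\begin{proof}
First we note that
\begin{equation}\label{K2}
\int_{s\le|y|\le\ell}|y-u|^{-\gamma}\nu(dy)\lesssim s^{-\alpha-\gamma},\qquad u\in\Rd,\ s>0.
\end{equation}
For the part where $|y-u|\ge s/4$ this follows from \eqref{tight}. The other part is empty unless $3s/4\le|u|\le2\ell$. In that case it lies in $B(u,|u|/2)$, and (K$_\gamma$) applies.

Let $g_{n,r}=h_r*\mu_r^{*n}$, so that $g_{n,r}\le C^n$. If all of $y_1,\dots,y_n$ are shorter than $|z|/(2n)$, then $|z-\sum y_i|\ge|z|/2$. Thus, for $n\ge1$ and every $z\ne0$,
\begin{equation}\label{rec}
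g_{n,r}(z)\le C^ne^{-|z|/(2r)}+nr^\alpha\int_{|z|/(2n)\le|y|\le\ell}g_{n-1,r}(z-y)\,\nu(dy).
\end{equation}
In the last term we use $h_r(u)\lesssim r^\gamma|u|^{-\gamma}$ and \eqref{K2}. Absorbing powers of $n$ into $C^n$, we obtain
\[g_{n,r}(z)\le C^{n+1}(1\wedge r/|z|)^{\alpha+\gamma},\]
which is also true for $n=0$. Consequently $\int_0^\ell r^{-\gamma}g_{n,r}(u)\,dr/r\le C^{n+1}|u|^{-\gamma}$. We integrate \eqref{rec}, and use this bound and \eqref{K2} once more:
\[\int_0^{|z|}r^{-\alpha-\gamma}g_{n,r}(z)\,\frac{dr}r\le C^{n+1}|z|^{-\alpha-\gamma}.\]
For $n=0$ this is clear. It remains to sum with the weights $5^n/n!$.
\end{proof}

\begin{prop}\label{green}
We have $G_D\gtrsim\til G_D$. Suppose in addition that \eqref{growth} holds with an exponent $\beta<\alpha$ for which $\gamma=d-2\alpha+2\beta>0$, and that $\nu$ satisfies {\rm(K$_\gamma$)}. Then $G_D\approx\til G_D$.
\end{prop}
\begin{proof}
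Let $\rho=|x-y|$ and
\[J(r)=\Psi(x,r)\Psi(y,r)r^{\alpha-d},\qquad H(x,y)=\int_\rho^{2\ell}J(r)\,\frac{dr}r.\]
We show that $G_D\gtrsim H$, and that $G_D\lesssim H$ under the additional assumptions. This is enough. Indeed, the stable process satisfies (K$_\gamma$) for every $\gamma<d$, and $\beta$ in \eqref{growth} may be taken close to $\alpha$, so $\til G_D\approx H$.

Let $R=\rho\vee a_0\delta(x)$. For $\rho<r<R$, \eqref{near} gives $p_D(r^\alpha,x,y)\gtrsim r^{-d}$. So this range of $r$ contributes at most $CG_D(x,y)$ to $H$. Next,
\begin{equation}\label{tailJ}
\int_R^{2\ell}J(r)\,\frac{dr}r\lesssim J(R).
\end{equation}
For $d\ge2$ this holds for every $R>0$, because $\Psi$ is nonincreasing in $r$. For $d=1$ we have $\Psi(x,r)\approx(1\wedge\delta(x)/r)^{\alpha/2}$ and $\delta(x),\delta(y)\lesssim R$, so $J(r)\approx J(R)R/r$. By Lemma \ref{lower}, $J(R)\lesssim G_D(x,y)$. Hence $H\lesssim G_D$.

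For the upper bound let $T=3(2\ell)^\alpha$. By Lemma \ref{heat},
\[\int_0^Tp_D(t,x,y)\,dt\lesssim H(x,y)+\int_0^\rho J(r)Q_r(y-x)\,\frac{dr}r.\]
For $r<\rho$, \eqref{growth} gives $J(r)\lesssim(\rho/r)^{\alpha+\gamma}J(\rho)$. By Lemma \ref{kato}, the last integral is at most $CJ(\rho)\lesssim H(x,y)$. For $t\ge T$,
\[p_D(t,x,y)\le P^x(\tau_D>T/3)\,\widehat P^y(\tau_D>T/3)\,\sup p_D(t-2T/3,\cdot,\cdot).\]
By Property E and exponential decay, these times contribute at most $C\phi(x)\phi(y)\lesssim H(x,y)$.
\end{proof}

\subsection{Necessity of the Kato-type condition}

\begin{thr}\label{general}
Let $d\ge2$, $\lambda>0$, and assume {\rm(A)}. Then \eqref{comp} holds for all $\lambda$-Lipschitz domains if and only if Property E holds for all of them and $\nu$ satisfies {\rm(K$_{\gamma(\lambda)}$)}.
\end{thr}
\begin{proof}
Sufficiency follows from Lemma \ref{cone} and Proposition \ref{green}. Conversely, assume \eqref{comp} for all $\lambda$-Lipschitz domains. Integration in either variable gives Property E. Write $\beta=\beta(\lambda)$, $\gamma=\gamma(\lambda)$ and
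\[I(z)=|z|^{\alpha+\gamma}\int_{B(z,|z|/2)}|y-z|^{-\gamma}\nu(dy).\]
We must show that $I$ is bounded on bounded subsets of $\Rd\setminus\{0\}$.

\emph{Step 1: jumps between two tips.} Let $D$ be $\lambda$-Lipschitz and $v,v'\in\overline D$. Put $z=v'-v$, $\rho=|z|$, and let $0<s_0\le\rho$. Suppose that $D$ contains the translates of $\Gamma\cap B(0,s_0)$ by $v$ and by $v'$, and that
\begin{equation}\label{Lam}
\Phi(v,s)\Phi(v',s)\le\Lambda(s/\rho)^{2\beta}\Phi(v,\rho)\Phi(v',\rho),\qquad s\le s_0.
\end{equation}
We claim that
\begin{equation}\label{test}
\rho^{\alpha+\gamma}\int_{B(z,cs_0)}|y-z|^{-\gamma}\nu(dy)\le C\Lambda,
\end{equation}
with $c,C$ independent of $v$, $v'$, $s_0$ and $\Lambda$.

Fix $a\in(0,1/3)$ with $B(\ee,2a)\subset\Gamma$. For small $t>0$ let $x=v+t\ee$, $x'=v'+t\ee$ and $U=U(x,\rho/4)$. Let $s$ run through the powers of $2$ in $[t,s_0/(8K)]$. For $u\in B(v+s\ee,as)$ and $w\in B(v'+s\ee,as)$, Lemma \ref{lower} gives
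\[G_U(x,u)\gtrsim\Psi(x,s)s^{\alpha-d},\qquad G_D(w,x')\gtrsim\Psi(x',s)s^{\alpha-d}.\]
The balls $B(v+s\ee,as/2)$ are disjoint. A jump from such a ball by a vector in $B(z,as/2)$ lands in $B(v'+s\ee,as)$, outside $\overline U$. By \eqref{exc} and \eqref{IW},
\[G_D(x,x')\gtrsim\sum_s\Psi(x,s)\Psi(x',s)\,s^{2\alpha-d}\,\nu(B(z,as/2)).\]
On the other hand, \eqref{comp} and \eqref{tailJ} give $G_D(x,x')\lesssim\Psi(x,\rho)\Psi(x',\rho)\rho^{\alpha-d}$. We cancel $\phi(x)\phi(x')$, use \eqref{Lam} and let $t\to0$. The result is
\[\sum_{s\le s_0/(8K)}s^{-\gamma}\nu(B(z,as/2))\lesssim\Lambda\rho^{-\alpha-\gamma},\]
which implies \eqref{test}.

\emph{Step 2: domains with many tips.} Let $v_1,v_2,\dots$ be nonzero vectors with $|v_{n+1}|\le|v_n|/2$. Suppose that their directions are all sufficiently close to one unit vector, and choose the axis $\ee$ perpendicular to that vector. The differences $v_n-v_m$ are then almost perpendicular to $\ee$, so
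\begin{equation}\label{sep}
\dist(v_n,v_m+\Gamma)\ge c(\lambda)(|v_n|\vee|v_m|),\qquad m\ne n.
\end{equation}
The set $\Omega=\bigcup_n(v_n+\Gamma)$ is the region above the graph of a $\lambda$-Lipschitz function $f$ which tends to infinity at infinity. It coincides with $v_n+\Gamma$ in $B(v_n,c(\lambda)|v_n|)$.

There are $\lambda$-Lipschitz domains of arbitrarily small diameter which coincide with $\Omega$ near $0$. Indeed, replace $f$ by $f\wedge t$ with $t>0$ small. This gives a half-space with a small set attached below it. Then replace the half-space by a small smooth convex body with a flat bottom. The same construction applies to $\Gamma$ in place of $\Omega$. Two such domains with disjoint closures can be joined into one by a thin smooth tube.

\emph{Step 3.} Suppose that $I(z_n)\to\infty$ and $z_n\to z$. We pass to subsequences freely.

Let $z=0$. We may apply Step 2 to the sequence $2z_1,z_1,2z_2,z_2,\dots$. In the resulting domain take $v=z_n$, $v'=2z_n$ and $s_0=c|z_n|$, with $n$ large. By \eqref{tip}, \eqref{Lam} holds with $\Lambda$ independent of $n$. So \eqref{test} and \eqref{tight} show that $I(z_n)$ is bounded, a contradiction.

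Let $z\ne0$. Take a domain which coincides with $\Gamma$ near $0$ and with $z+\Gamma$ near $z$. The same argument gives $I(z)<\infty$. Thus we may assume that $t_n=|z_n-z|>0$, that Step 2 applies to $v_n=z_n-z$, and that
\[I(z_n)\ge n\,t_{n-1}^{-\beta}.\]
Now let $D$ coincide with $\Gamma$ near $0$ and with $z+\Omega$ near $z$, and let $n$ be large. By \eqref{tip},
\[\Phi(0,s)\lesssim s^\beta,\qquad \Phi(z_n,s)\lesssim(s/t_n)^\beta\Phi(z_n,t_n)\qquad\text{for } s\le t_n.\]
By \eqref{sep}, only the cones with indices $m\ge n$ meet $B(z_n,c(\lambda)t_{n-1})$. They all lie in $z_n-Ct_n\ee+\Gamma$. So \eqref{tip} also gives $\Phi(z_n,t_n)\lesssim(t_n/t_{n-1})^\beta$; if $t_n\approx t_{n-1}$ this bound is trivial. Hence \eqref{Lam} holds for $v=0$, $v'=z_n$, $s_0=t_n$ and $\Lambda=Ct_{n-1}^{-\beta}$.

Outside $B(z_n,ct_n)$ we have $|y-z|\lesssim|y-z_n|$. So \eqref{test} yields $I(z_n)\lesssim t_{n-1}^{-\beta}+I(z)+1$, again a contradiction.
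\end{proof}

\subsection{Proof of Theorem \ref{main1}}\label{sV}

We assume (V), and prove (A) and Property E. Fix a Lipschitz domain $D$, and take $\theta$ and $\beta$ from Lemma \ref{stable}. Put $\varrho=(\alpha-\beta)\wedge(2-\alpha)$ and, for $k\ge0$,
\[\varepsilon_k=|b_{2^{-k}}|+\|\nu_{2^{-k}}-c_k\til\nu\|_\theta,\qquad \eta_k=2^{-\varrho k}+\sum_{j\ge0}2^{-\varrho|j-k|}\varepsilon_j.\]
Then $\sum\eta_k<\infty$. Fix a smooth, radial, radially nonincreasing function $\zeta$ which equals $1$ on $B(0,1)$ and $0$ outside $B(0,2)$. Let $\chi(y)=\zeta(y)-\zeta(2y)$, so that $\sum_{j\ge0}\chi(2^jy)=\zeta(y)$ for $y\ne0$.

For a smooth nonzero $f\ge0$ supported in $\{1<|y|<2\}$ we have $\int f\,d\nu_{r/2}=2^{-\alpha}\int f(2y)\nu_r(dy)$, and the same for $\til\nu$. Therefore
\begin{equation}\label{ck}
|c_{k+1}-c_k|\lesssim\varepsilon_k+\varepsilon_{k+1},
\end{equation}
and $c_k\to c_\infty\in(0,\infty)$.

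To prove (A), fix $\xi$ and decompose the L\'evy--Khintchine integral for $2^{-k\alpha}\psi(2^k\xi)$ by means of $\chi(2^jy)$, $j\ge-k$. The remainder is $O(2^{-k\alpha})$. By (V), the $j$-th term is $O(2^{j\alpha}\wedge2^{j(\alpha-2)})$ and converges, as $k\to\infty$, to the corresponding term for $c_\infty\til\nu$. The drift tends to zero. So $2^{-k\alpha}\psi(2^k\xi)\to c_\infty|\xi|^\alpha$. By L\'evy's continuity theorem the convergence is locally uniform, which gives (A).

Let $D_k=\{x:4\cdot2^{-k}\le\delta(x)<8\cdot2^{-k}\}$. For a function $u$ which vanishes outside $D$ and is $C^2$ in $D$, put
\[[u]=\max_{i=0,1,2}\ \sup_D\ \delta^i|\nabla^iu|/\phi.\]

\begin{lem}\label{oper}
For $k\ge0$ and $x\in D_k$,
\[|\LL u(x)-c_k\til\LL u(x)|\le C_1[u]\,\eta_k2^{k\alpha}\phi(x).\]
\end{lem}
\begin{proof}
Let $[u]=1$ and $r=2^{-k}$. We first show that, for $r\le R\le1$,
\begin{equation}\label{hold}
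|u(z)-u(w)|\lesssim(|z-w|/R)^\theta\,\Phi(x,R),\qquad z,w\in\overline{B(x,2R)}.
\end{equation}
Let $s=|z-w|$. We may assume that $z\in D$ and $\delta(z)\ge\delta(w)$. If $s\ge\delta(z)/2$, the left side is at most $2\Phi(z,2s)$. Otherwise the gradient bound shows that it is at most $C(s/\delta(z))\Phi(z,\delta(z))$. In both cases \eqref{decay} bounds it by $C(s/R)^\theta\Phi(z,10R)$, and \eqref{hold} follows.

Let $g(y)$ be the integrand in \eqref{gen} for $f=u$. Then
\[\LL u(x)-c_k\til\LL u(x)=r^{1-\alpha}b_r\cdot\nabla u(x)+\int g\,d(\nu-c_k\til\nu).\]
The first term is $O(\varepsilon_k2^{k\alpha}\phi(x))$. The function $(1-\zeta)g$ contributes $O(1)$ to the integral, and $1\lesssim2^{-\varrho k}2^{k\alpha}\phi(x)$ because $\phi(x)\gtrsim r^\beta$.

For $j\ge0$ consider $y\mapsto\chi(y)g(2^{-j}y)$. If $j\ge k$, its $\theta$-H\"older norm is $O(4^{k-j}\phi(x))$ by Taylor's formula. If $j<k$, this norm is $O(2^{\beta(k-j)}\phi(x))$ by \eqref{hold} and \eqref{growth}; the term containing $\nabla u(x)$ contributes only $O(\phi(x))$. After rescaling we get
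\[\Big|\int\chi(2^jy)g(y)\,(\nu-c_k\til\nu)(dy)\Big|\lesssim2^{k\alpha}\phi(x)\,2^{-\varrho|j-k|}\big(\varepsilon_j+|c_j-c_k|\big).\]
By \eqref{ck}, $|c_j-c_k|$ is at most a constant times the sum of $\varepsilon_i$ over $i$ between $j$ and $k$. Changing the order of summation, we find $\sum_j2^{-\varrho|j-k|}|c_j-c_k|\lesssim\eta_k$. This completes the proof.
\end{proof}

\begin{lem}\label{layer}
For $r\le1$ and $S=\{z\in D:\delta(z)\le10r\}$,
\[r^{-\alpha}\int_S\til G_D(x,z)\phi(z)\,dz\lesssim\phi(x),\qquad x\in D.\]
\end{lem}
\begin{proof}
We have $\til\nu(\overline D^c-z)\gtrsim\delta(z)^{-\alpha}$. So \eqref{IW} gives $r^{-\alpha}\int_S\til G_D(w,z)\,dz\lesssim1$ for all $w$. By the strong Markov property and \eqref{loc} for the stable process,
\[r^{-\alpha}\int_S\til G_D(x,z)\,dz\lesssim\Psi(x,r),\qquad r^{-\alpha}\int_{S\setminus B(x,R)}\til G_D(x,z)\,dz\lesssim\Psi(x,R).\]
For $R\ge r$ and $z\in S\cap B(x,2R)$, \eqref{decay} gives $\phi(z)\le\Phi(z,10r)\lesssim(r/R)^\theta\Phi(x,R)$. Hence $B(x,r)$ contributes at most $C\phi(x)$, and the annulus $\{2^ir\le|z-x|<2^{i+1}r\}$ contributes at most $C2^{-i\theta}\phi(x)$. We sum over $i\ge0$.
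\end{proof}

\begin{prop}\label{exit}
Under {\rm(V)}, Property E holds for every Lipschitz domain.
\end{prop}
\begin{proof}
The dual process also satisfies (V), so it suffices to treat $Y_t$.

We use the interior Schauder estimate for the fractional Laplacian, see \cite[Section 2]{RS}. If $w$ is bounded and $\til\LL w=-f$ in $B=B(x,s)$ in the sense of distributions, with $f\in C^2(B)$, then $w\in C^2(B)$ and, for $i\le2$,
\[s^i|\nabla^iw(x)|\lesssim s^\alpha\sum_{j\le2}s^j\sup_B|\nabla^jf|+\sup_{R\ge s}\Big((s/R)^\beta\sup_{B(x,R)}|w|\Big).\]
We apply it with $s=\delta(x)/2$. Since $\til\LL\phi=-1$ in $D$ and $\delta^\alpha\lesssim\phi$, \eqref{growth} gives $[\phi]<\infty$.

Choose smooth functions $0\le\omega_k\le1$ which equal $1$ on $D_k$, are supported in $\{2\le2^k\delta\le10\}$, and satisfy $|\nabla^i\omega_k|\lesssim2^{ki}$ for $i\le2$. For $n\ge0$ put
\[f=\sum_{k\ge n}\eta_k2^{k\alpha}\omega_k\phi,\qquad w=\int_D\til G_D(\cdot,z)f(z)\,dz,\qquad S_n=\sum_{k\ge n}\eta_k.\]
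Lemma \ref{layer} gives $0\le w\lesssim S_n\phi$. The supports of the $\omega_k$ have bounded overlap, so $|\nabla^if|\lesssim S_n\phi\,\delta^{-\alpha-i}$ for $i\le2$. Hence $\til\LL w=-f$ in $D$ and $[w]\le C_2S_n$, with $C_2$ independent of $n$.

Let $N=C_1([\phi]+1)/\inf_kc_k$, and fix $n$ so large that $NC_2S_n\le1/2$. The functions $u_\pm=\phi\pm Nw$ satisfy $\phi/2\le u_\pm\le3\phi/2$ and $[u_\pm]\le[\phi]+1$. On $D_k$ with $k\ge n$, Lemma \ref{oper} gives
\[|\LL u_\pm+c_k\pm c_kNf|\le C_1([\phi]+1)\eta_k2^{k\alpha}\phi\le c_kNf.\]
So $\LL u_+\le-c_k\le\LL u_-$ there. On the compact set $F=\{\delta\ge2^{3-n}\}$ the function $\LL u_-$ is bounded. Thus
\[\LL u_-\ge-C\ \text{ in }D,\qquad \LL u_+\le-c<0\ \text{ in }D\setminus F.\]

The functions $u_\pm$ are continuous on $\Rd$ and $C^2$ in $D$. By mollification, Dynkin's formula applies to them up to the exit time from any relatively compact open subset of $D$. Let $W_m=\{\delta>1/m\}$ with $m$ large. Then
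\[u_-(x)\le\sup_{W_m^c}u_-+CE^x\tau_{W_m},\]
and letting $m\to\infty$ we get $\phi(x)\lesssim E^x\tau_D$.

Next let $V=W_m\setminus F$. As $u_+\gtrsim1$ on $F$, we have $u_+(x)\gtrsim E^x\tau_V+P^x(Y_{\tau_V}\in F)$. Therefore
\[E^x\tau_{W_m}\le E^x\tau_V+P^x(Y_{\tau_V}\in F)\sup_zE^z\tau_D\lesssim\phi(x).\]
By quasi-left continuity $\tau_{W_m}\uparrow\tau_D$, which ends the proof.
\end{proof}

Now we can finish the proof of Theorem \ref{main1}. Part (i) and the first claim of (iii) follow from Propositions \ref{exit} and \ref{green}. Part (ii) follows from Proposition \ref{exit} and Theorem \ref{general}. The converse in (iii) follows from (ii), since $\gamma(\lambda)\to d$ as $\lambda\to\infty$. \qed

\begin{rem}\label{ex1}
(a) Let $d\ge2$ and $0<t<d$. Let $\mu$ be a nonzero symmetric measure with compact support not containing $0$, such that $\mu(B(z,s))\approx s^t$ for $z$ in the support and $s\le1$. Then $\nu=\til\nu+\mu$ is a finite perturbation, and it satisfies (K$_\gamma$) exactly when $\gamma<t$. So \eqref{comp} holds for all $\lambda$-Lipschitz domains if and only if $\gamma(\lambda)<t$. If $t>\gamma(1)$, this is true for $\lambda=1$ and false for large $\lambda$.

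(b) Let $\mu$ be a singular probability measure on the unit cube with $\mu(B(z,s))\le C(\gamma)s^\gamma$ for all $\gamma<d$. The natural measure on a suitable Cantor set of full dimension and zero volume has this property. For $k\ge0$, divide $\{2^{-k-1}\le\max_i|y_i|\le2^{-k}\}$ into cubes $Q$ of side $4^{-k-1}$. Place on each $Q$ a scaled copy of $\mu$ of mass $\til\nu(Q)$, and symmetrize the sum. The resulting L\'evy measure is singular and has compact support. It satisfies $\|\nu_{2^{-k}}-\til\nu\|_\theta\lesssim2^{-k\theta}$. It also satisfies $\nu(B(z,s))\lesssim|z|^{-\alpha}(s/|z|)^\gamma$ for $s\le|z|/2$ and each $\gamma<d$. So (V) and all the conditions (K$_\gamma$) hold, and \eqref{comp} is true for every Lipschitz domain.
\end{rem}

\subsection{Proof of Theorem \ref{main2}}

Let $\Gamma$ be a rotated copy of $\Gamma_\lambda$, $\beta=\beta(\lambda)$, $D=\Gamma\cap B(0,4)$ and $u(x)=E^x\tau_D$. By assumption, \eqref{phiM} holds with $u$ in place of $\phi$. Condition (A) holds with $c_\infty=1$, by the argument following \eqref{ck}. We follow the size of $u/M$ from one scale to the next by testing the equation $\LL u=-1$ against dyadic pieces of $M^*$. Put $q=d-\alpha+2\beta$, so that $M^*=|z|^{-q}M$, and
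\[\nabla_yf=f(\cdot+y)-f,\qquad \Delta_yf=\tfrac12(\nabla_yf+\nabla_{-y}f),\qquad M^*_n=\chi(2^n\cdot)M^*.\]
In this subsection we fix $\varrho$ with $0<2\varrho<\min\{\alpha-\beta,2-\alpha,1\}$, and put $m(s)=(s\wedge s^{-1})^\varrho$.

\begin{lem}\label{flux}
For $n\in\mathbb Z$ and $y\ne0$,
\begin{equation}\label{key}
\int\big(M|\Delta_yM^*_n|+|\nabla_yM|\,|\nabla_yM^*_n|\big)\,dz\lesssim|y|^\alpha m(2^n|y|)^2.
\end{equation}
The function $F=\til\LL(\zeta M^*)$ satisfies $\int_\Gamma M|F|<\infty$, and $\kappa:=\int_\Gamma MF>0$.
\end{lem}
\begin{proof}
By homogeneity we may take $n=0$. For $|y|\ge1$ the integral is $O(|y|^\beta)$. For $|y|<1$ the integrand vanishes outside $B(0,3)$. Let $t(z)=\dist(z,\partial\Gamma)$. By \eqref{Mest} and interior estimates for nonnegative $\alpha$-harmonic functions, the derivatives of order $i\le2$ of $M$ and $M_0^*$ are $O(t^{\alpha/2-i})$ in $B(0,4)$. Hence the integral is at most a constant times
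\[|y|^2\int_{B(0,3)\cap\{t>2|y|\}}t^{\alpha-2}\,dz+|y|^{\alpha+1}\lesssim|y|^{\alpha+2\varrho}.\]
This proves \eqref{key}.

In $\Gamma\cap B(0,1/2)$ the function $F=-\til\LL((1-\zeta)M^*)$ is bounded. For $|z|\ge1/2$ write $\zeta M^*=M_0^*+M_1^*+M_2^*+\zeta(8\,\cdot)M^*$. We apply \eqref{key} to the first three terms. The last term contributes $O(|z|^{-d-\alpha})$ to $F$. So $MF$ is integrable.

Since $\til\LL M^*=0$ in $\Gamma$, we have there
\[F(z)=\mathrm{p.v.}\int M^*(z')(\zeta(z')-\zeta(z))\,\til\nu(z'-z)\,dz',\]
where $\til\nu(\cdot)$ denotes the density. For $s<1/4$, the contribution of $|z'-z|<s$ vanishes unless $3/4<|z|<9/4$. In that annulus it is $O(s^{1-\alpha/2})$, because $M^*$ is locally $\alpha/2$-H\"older continuous away from $0$. The remaining double integral converges absolutely, and symmetrization gives
\[\kappa=\lim_{s\to0}\frac12\iint_{|z'-z|>s}M(z)M(z')\big(|z'|^{-q}-|z|^{-q}\big)\big(\zeta(z')-\zeta(z)\big)\til\nu(z'-z)\,dz\,dz'.\]
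The integrand is nonnegative, and positive on an open set. So $\kappa>0$.
\end{proof}

Define
\[w_n(y)=\int M\,\Delta_yM_n^*\,dz,\qquad w(y)=\sum_{n\in\mathbb Z}w_n(y)=-\frac12\int\nabla_yM\,\nabla_yM^*\,dz.\]
By \eqref{key}, $w$ is continuous, even and homogeneous of degree $\alpha$, and
\begin{equation}\label{sumw}
\Big|\sum_{n=0}^Nw_n(y)-w(y)\mathbf 1_{\{2^{-N}<|y|<1\}}\Big|\lesssim|y|^\alpha\big(m(|y|)+m(2^N|y|)\big).
\end{equation}

\begin{lem}\label{first}
We have $\int_\Sp w=0$, and $\int_{r<|y|<1}w\,d\sigma=o(\Sigma(r))$ as $r\to0$.
\end{lem}
\begin{proof}
Let $u_n(z)=2^{n\beta}u(2^{-n}z)$ and $a_n=\kappa^{-1}\int_\Gamma u_nF$. Since $M_n^*=(\zeta(2^n\cdot)-\zeta(2^{n+1}\cdot))M^*$, scaling gives
\begin{equation}\label{tele}
\int u\,\til\LL M_n^*=\kappa(a_n-a_{n+1}),\qquad \int w_n\,d\til\nu=\int M\,\til\LL M_n^*=\kappa-\kappa=0.
\end{equation}
Integrating \eqref{sumw} against $\til\nu$, we see that $N\int_\Sp w$ is bounded in $N$. Hence $\int_\Sp w=0$.

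Let $f$ be continuous, vanish outside $D$ and have finite energy for the Dirichlet form of $Y_t$. Then $f$ lies in the form domain of the killed process, see \cite[Section 4.4]{FOT}. As $u$ is the Green potential of $1$,
\begin{equation}\label{weak}
\iint u\,\Delta_yf\,dz\,\nu(dy)=-\int f\,dz.
\end{equation}
For $n\ge0$ we may take $f=M_n^*$. Indeed, $M_n^*\le C(n)M$, so its energy is finite by \eqref{key}.

We claim that $u_n/M-a_n\to0$ weak-$*$ in $L^\infty(\Gamma)$, and that $a_n\approx1$ for large $n$. The sequence $u_n/M$ is bounded. Let $g$ be a weak-$*$ limit point; then $g\approx1$. For $f\in C_c^\infty(\Gamma)$ and large $n$, \eqref{weak} gives
\[\iint u_n\,\Delta_yf\,dz\,\nu_{2^{-n}}(dy)=-2^{-n(\alpha-\beta)}\int f\,dz.\]
We have $\int u_n|\Delta_yf|\,dz\le C(f)(|y|^2\wedge|y|^\beta\wedge2^{n\beta})$. The integral of this bound against $|\nu_{2^{-n}}-\til\nu|$ tends to zero. For $|y|\le2^n$ this follows from the assumption on $\sigma$ by dominated convergence over dyadic annuli, and the rest is $O(2^{-n(\alpha-\beta)})$. Hence $\int gM\,\til\LL f=0$.

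By Weyl's lemma for the fractional Laplacian \cite[Section 3]{BBy}, $gM$ has a version which is $\alpha$-harmonic in $\Gamma$. Being dominated by $CM$, it is regular $\alpha$-harmonic in each $\Gamma\cap B(0,R)$. By the uniqueness of $M$, the function $g$ is constant. Along the same subsequence $a_n\to g$, by Lemma \ref{flux}. This proves the claim.

It follows that, uniformly in $y\ne0$,
\begin{equation}\label{unif}
\int(u_n-a_nM)\,\Delta_yM_0^*\,dz=o(1)\,|y|^\alpha m(|y|),\qquad n\to\infty.
\end{equation}
For very small and very large $|y|$ we use the extra factor $m$ in \eqref{key}. For $y$ in a compact set we use the claim and the continuity of $y\mapsto M\Delta_yM_0^*$ in $L^1$.

Put
\[T_n=\int_{|y|<1}w_n\,d\sigma,\qquad d_n=\int_{|y|<1}|y|^\alpha m(2^n|y|)\,|\sigma|(dy).\]
Then $|T_n|\lesssim d_n\to0$. Take $f=M_n^*$ in \eqref{weak} and write $\nu=\til\nu+\sigma$. The right side, and the contribution of $\sigma$ on $\{|y|\ge1\}$, are $O(\int M_n^*)=O(2^{-n(\alpha-\beta)})$. By \eqref{tele} and the rescaled form of \eqref{unif},
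\[\kappa(a_{n+1}-a_n)=a_nT_n+o(d_n)+O(2^{-n(\alpha-\beta)}).\]
Since $d_n\to0$ and $a_n\approx1$, for large $n$ this becomes
\[\kappa\log(a_{n+1}/a_n)=T_n+o(d_n)+O(2^{-n(\alpha-\beta)}).\]
The partial sums of the left side are bounded, and $\sum_{n=0}^Nd_n\lesssim1+\Sigma(2^{-N})$. Hence $\sum_{n=0}^NT_n=o(\Sigma(2^{-N}))$. By \eqref{sumw} the second assertion holds for $r=2^{-N}$. Passing to general $r$ changes both the integral and $\Sigma$ by $O(1)$.
\end{proof}

The last lemma shows that narrow cones detect every kind of anisotropy.

\begin{lem}\label{narrow}
Let $Z$ be the zonal spherical harmonic of even degree $n\ge2$ with $Z(\pm\ee)=1$. Then $\int_\Sp wZ>0$ for all large $\lambda$.
\end{lem}
\begin{proof}
The constants in this proof do not depend on $\lambda$. Let $f=|z|^{-q/2}M$, which is homogeneous of degree $(\alpha-d)/2$. Expanding the squares, we see that $w=w_+-w_-$, where
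\[w_+(y)=\frac12\int M(z)M(z+y)\big(|z|^{-q/2}-|z+y|^{-q/2}\big)^2dz,\qquad w_-(y)=\frac12\int(\nabla_yf)^2\,dz.\]
The first integral is bounded for $y\in\Sp$, because $M^*$ is locally integrable and the integrand is $O(|z|^{\alpha-d-2})$ at infinity. By Lemma \ref{first}, we can normalize $M$ so that $\int_\Sp w_+=\int_\Sp w_-=1$.

We have $w_-(y)\le2w_-(y-x)+2w_-(x)$. Averaging over $x\in B(0,1)$ and using homogeneity, we get $w_-\le C$ on $\Sp$. Since $Z\le1$, with equality only on a null set, it follows that $\int_\Sp w_-Z\le1-c$ for some $c=c(d,\alpha,n)>0$.

Fix $t>0$, and let $y\in\Sp$ be at distance at least $t$ from the line $\mathbb R\ee$. If $z$ and $z+y$ both lie in $\Gamma$, then $t\le(2|z|+1)/\lambda$, that is, $|z|\ge L:=(\lambda t-1)/2$. For $L\ge2$, using $q<d+\alpha$, we obtain
\[w_-(y)\ge\frac12\int_{|z|<L}f^2\,dz=cL^\alpha\int_\Sp f^2,\qquad w_+(y)\le C\int_{|z|\ge L}\frac{f(z)f(z+y)}{|z|^2}\,dz\le CL^{\alpha-2}\int_\Sp f^2.\]
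So $w_+(y)\le CL^{-2}w_-(y)$. Thus $w_+$ concentrates at $\pm\ee$ as $\lambda\to\infty$, and $\int_\Sp w_+Z\to1$.
\end{proof}

We now prove Theorem \ref{main2}. The integral in the statement is at most $\Sigma(r)\sup|h|$ in absolute value. So it suffices to consider a spherical harmonic $h$ of degree $n\ge1$. For odd $n$ the integral vanishes by symmetry. For even $n$, fix $\lambda$ as in Lemma \ref{narrow}, and write $w_\ee$ for the function $w$ of the cone with axis $\ee$. For $y\in\Sp$ it depends only on $y\cdot\ee$. By the Funk--Hecke formula,
\[\int_\Sp w_\ee(y)h(\ee)\,d\ee=\Big(\int_\Sp wZ\Big)\,|y|^\alpha h(y/|y|).\]
We integrate this identity against $\sigma$ over $\{r<|y|<1\}$ and divide by $\Sigma(r)$. The left side tends to zero by Lemma \ref{first} and dominated convergence in $\ee$. Since $\int_\Sp wZ\ne0$, the theorem follows. \qed

\begin{rem}\label{ex2}
Let $d\ge2$.

(a) Let $\mu\ge0$ be any symmetric measure on the unit ball which is finite away from $0$ and has $\int|y|^\alpha\mu(dy)=\infty$. Of two disjoint open double cones, one can be removed so that the integral remains infinite. Multiply the remaining measure on each dyadic annulus by a factor in $[0,1]$, so that the contributions of the annuli to the integral tend to zero but have an infinite sum. This gives a measure $\sigma$ with $0\le\sigma\le\mu$. Apply Theorem \ref{main2} with $h=1$ outside the removed cone. It shows that \eqref{comp} fails for $\nu=\til\nu+\sigma$ in some Lipschitz domain. So no bound $|\sigma|\le\mu$ weaker than \eqref{moment} is sufficient.

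(b) Let $\nu(dy)=(1+a(|y|)h(y/|y|))\til\nu(dy)\ge0$. Here $h$ is continuous and even, and $a$ is bounded and nondecreasing with $a(0+)=0$. By Theorems \ref{main1} and \ref{main2}, \eqref{comp} holds for all Lipschitz domains if and only if $h$ is constant or $\int_0^1a(r)\,dr/r<\infty$. In this family (V) is both necessary and sufficient.
\end{rem}

\begin{thebibliography}{99}

\bibitem{A} A. Ancona, \emph{First eigenvalues and comparison of Green's functions for elliptic operators on manifolds or domains}, J. Anal. Math. 72 (1997), 45--92.

\bibitem{BB} R. Ba\~nuelos and K. Bogdan, \emph{Symmetric stable processes in cones}, Potential Anal. 21 (2004), 263--288.

\bibitem{B} K. Bogdan, \emph{The boundary Harnack principle for the fractional Laplacian}, Studia Math. 123 (1997), 43--80.

\bibitem{BBy} K. Bogdan and T. Byczkowski, \emph{Potential theory for the $\alpha$-stable Schr\"odinger operator on bounded Lipschitz domains}, Studia Math. 133 (1999), 53--92.

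\bibitem{BGR} K. Bogdan, T. Grzywny and M. Ryznar, \emph{Heat kernel estimates for the fractional Laplacian with Dirichlet conditions}, Ann. Probab. 38 (2010), 1901--1923.

\bibitem{BKK} K. Bogdan, T. Kulczycki and M. Kwa\'snicki, \emph{Estimates and structure of $\alpha$-harmonic functions}, Probab. Theory Related Fields 140 (2008), 345--381.

\bibitem{BSS} K. Bogdan, B. Siudeja and A. St\'os, \emph{Martin kernel for fractional Laplacian in narrow cones}, Potential Anal. 42 (2015), 839--859.

\bibitem{BS} K. Bogdan and P. Sztonyk, \emph{Estimates of the potential kernel and Harnack's inequality for the anisotropic fractional Laplacian}, Studia Math. 181 (2007), 101--123.

\bibitem{CKS} Z.-Q. Chen, P. Kim and R. Song, \emph{Stability of Dirichlet heat kernel estimates for non-local operators under Feynman--Kac perturbation}, Trans. Amer. Math. Soc. 367 (2015), 5237--5270.

\bibitem{CS} Z.-Q. Chen and R. Song, \emph{Drift transforms and Green function estimates for discontinuous processes}, J. Funct. Anal. 201 (2003), 262--281.

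\bibitem{CY} Z.-Q. Chen and T. Yang, \emph{Dirichlet heat kernel estimates for fractional Laplacian under non-local perturbation}, arXiv:1503.05302.

\bibitem{ChS} S. Cho and R. Song, \emph{Approximate factorizations for non-symmetric jump processes}, arXiv:2504.14763.

\bibitem{CDPW} W. Cygan, D. Denisov, Z. Palmowski and V. Wachtel, \emph{Stable random walks in cones}, arXiv:2409.18200.

\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed., de Gruyter, Berlin, 2011.

\bibitem{GRO} F. Grube and X. Ros-Oton, \emph{Boundary regularity for general elliptic operators of order $2s$}, arXiv:2605.18711.

\bibitem{GR} T. Grzywny and M. Ryznar, \emph{Estimates of Green functions for some perturbations of fractional Laplacian}, Illinois J. Math. 51 (2007), 1409--1438.

\bibitem{J} T. Jakubowski, \emph{The estimates for the Green function in Lipschitz domains for the symmetric stable processes}, Probab. Math. Statist. 22 (2002), 419--441.

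\bibitem{KL} P. Kim and Y.-R. Lee, \emph{Generalized 3G theorem and application to relativistic stable process on non-smooth open sets}, J. Funct. Anal. 246 (2007), 113--143.

\bibitem{KSV} P. Kim, R. Song and Z. Vondra\v{c}ek, \emph{Two-sided Green function estimates for killed subordinate Brownian motions}, Proc. London Math. Soc. 104 (2012), 927--958.

\bibitem{M} K. Michalik, \emph{Sharp estimates of the Green function, the Poisson kernel and the Martin kernel of cones for symmetric stable processes}, Hiroshima Math. J. 36 (2006), 1--21.

\bibitem{RS} X. Ros-Oton and J. Serra, \emph{The Dirichlet problem for the fractional Laplacian: regularity up to the boundary}, J. Math. Pures Appl. 101 (2014), 275--302.

\bibitem{R} M. Ryznar, \emph{Estimates of Green function for relativistic $\alpha$-stable process}, Potential Anal. 17 (2002), 1--23.

\bibitem{S} K. Sato, \emph{L\'evy Processes and Infinitely Divisible Distributions}, Cambridge University Press, 1999.

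\end{thebibliography}

\end{document}
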